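\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RRR}{{\mathbb R}}
\newcommand{\SSS}{S^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\vphi}{\varphi}
\newcommand{\tht}{\theta}
\newcommand{\pl}{\partial}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{propo}{Proposition}

\title{The problem of minimal resistance for absorbing bodies of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A body of volume $V$ in $\RRR^n$ is exposed to a flow of point particles whose direction is distributed according to a measure $\mu$. If the particles stick to the body, its resistance is the $\mu$-average of the area of its shadow. We minimize this quantity over all Borel sets, for every $\mu$. The minimum is $n|Z|^{1/n}V^{(n-1)/n}$, where $Z$ is the zonoid generated by $\mu$, and we find all minimizers. The case of uniform $\mu$ is a recent theorem of Karasev, Petrunin, and Plakhov.

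We deduce that every set can be replaced with a convex body of the same volume whose resistance is no greater in any direction, and we describe all functions of the direction that occur as the resistance of a set of volume $V$. If only a fraction $\alpha$ of the particles sticks at each impact, the rest being reflected elastically, and $\mu$ has finite support, then the infimum is exactly $\alpha$ times the above value. The lower bound comes from optimal transport, and the last result uses a construction of Besicovitch type.
\end{abstract}

\section{Introduction}

In Newton's problem of least resistance \cite{N} a body moves through a medium of non-interacting point particles, and one looks for the shape that receives the least momentum from them. Much of the modern work on the problem is devoted to convex bodies \cite{BFK,LWZ}. Without convexity the answers change drastically. Comte and Lachand-Robert \cite{CL} asked how much the resistance of a flat surface can be reduced by hollows that reflect each particle only once. Plakhov \cite{P1} proved that it can be reduced almost by half, which is the obvious limit, by adapting the solution of the Kakeya problem due to Besicovitch \cite{Bes}. He then solved Newton's problem for single-impact bodies in the same way \cite{P2}. With several reflections allowed, the resistance can even vanish \cite{AP}.

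These results concern a single direction of the flow and perfectly elastic reflections, and it is pointed out in \cite{P1} that the latter assumption is unrealistic. One would like to know how much of the advantage of nonconvex shapes survives when the direction varies and the surface absorbs particles. Here we show that for a completely absorbing surface no advantage survives at all. For a partially absorbing surface and finitely many directions, we find the least resistance exactly.

Let $n \ge 2$, and let $P_\tht$ be the orthogonal projection of $\RRR^n$ on the hyperplane $\tht^\perp$, where $\tht \in \SSS$. The symbol $|\cdot|$ applied to a set means volume in $\RRR^n$ or area in $\tht^\perp$. A {\it body} is a compact set $B$ that is the closure of its interior and has piecewise smooth boundary; it need not be connected.

Consider a flow of unit density with velocity $\tht$. At each impact a fraction $\alpha \in (0,1]$ of the particles sticks to $B$, and the others are reflected elastically. This is Maxwell's law of reflection for a cold wall. Suppose that the billiard trajectory coming along the line $z + \RRR\tht$ has $N(z)$ impacts and the final velocity $v^+(z)$. Then the resistance in the direction of the flow is
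\begin{equation}\label{r}
r_\alpha(B;\tht) = \int_{\tht^\perp} \big( 1 - (1-\alpha)^{N(z)} \langle v^+(z), \tht \rangle \big)\, dz .
\end{equation}
The integrand is 0 if there are no impacts, and it is taken to be 1 if the trajectory has infinitely many impacts or arrives at a singular point of $\pl B$. For $\alpha = 0$ and a single reflection from the graph of a function $u$ it would be the familiar expression $2/(1 + |\nabla u|^2)$.

For $\alpha = 1$ the resistance is the area of the shadow,
$$
s_K(\tht) = |P_\tht K| ,
$$
and this makes sense for any Borel set $K$. (Projections of Borel sets are analytic, so no difficulties with measurability arise.) Given a finite Borel measure $\mu$ on $\SSS$, put
$$
R(K;\mu) = \int s_K(\tht)\, d\mu(\tht), \qquad R_\alpha(B;\mu) = \int r_\alpha(B;\tht)\, d\mu(\tht).
$$
We always assume that the support of $\mu$ spans $\RRR^n$; otherwise thin plates of any volume have arbitrarily small resistance.
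\vspace{2mm}

{\bf Problem.} {\it Minimize $R(K;\mu)$ over all Borel sets, and $R_\alpha(B;\mu)$ over all bodies, of a given volume $V$.}
\vspace{2mm}

\begin{remark}\label{z1}\rm
If the body slowly oscillates or tumbles in a medium at rest, $\mu$ is the distribution of the direction of the flow in the frame of the body. For $\alpha = 1$ thermal motion is also covered. In a Maxwellian medium with mean velocity $Se$, where $|e| = 1$ and $S > 0$, the force along $e$ is proportional to $\int |v| \langle v,e\rangle\, s_K(v/|v|) \exp(-|v - Se|^2/2)\, dv$. Since $s_K$ is even, this equals $R(K;\mu)$, where $\mu$ has the density
$$
|\langle \tht,e\rangle|\, \exp(-S^2/2) \int_0^\infty \rho^{n+1} \exp(-\rho^2/2) \sinh\big(S\rho\, |\langle \tht,e\rangle|\big)\, d\rho .
$$
\end{remark}

Let $Z$ be the {\it zonoid} generated by $\mu$, that is, the convex body with the support function
\begin{equation}\label{Z}
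h_Z(p) = \frac12 \int |\langle p, \tht\rangle|\, d\mu(\tht).
\end{equation}
For convex $K$, Cauchy's projection formula gives $R(K;\mu) = \int_{\pl K} h_Z(\nu)\, dS$, where $\nu$ is the outer normal. In particular,
\begin{equation}\label{RZ}
R(Z;\mu) = n|Z|.
\end{equation}
By Minkowski's inequality \cite{Sch}, dilates of $Z$ are optimal among convex bodies. A similar reduction to an isoperimetric problem is used in \cite{LP} for elastic convex bodies oscillating in the plane.

For nonconvex sets this argument fails. The surface integral counts each line with the number of its intersections with $\pl K$, whereas the shadow counts it once. Thus the surface integral bounds $R$ from above, and the isoperimetric inequality gives no lower bound for $R$.

We know of three cases where the Problem has been solved for $\alpha = 1$. If $\mu$ has $n$ atoms, it reduces to the Loomis--Whitney inequality \cite{LW}. For $n = 2$ the shadows are one-dimensional, and one can use the rearrangement inequality of Brascamp, Lieb, and Luttinger \cite{BLL}. Finally, Karasev, Petrunin, and Plakhov \cite{KPP} recently proved that the ball is optimal for uniform $\mu$. They settled the case of equality for compact sets and left it open for Borel sets. Extensions of the Loomis--Whitney inequality to more directions, such as \cite{Ball}, are not sharp for general $\mu$.

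Choose a decomposition $\RRR^n = V_1 \oplus \cdots \oplus V_m$ into nonzero subspaces, not necessarily orthogonal, such that $\supp\mu \subset V_1 \cup \cdots \cup V_m$ and $m$ is as large as possible. Then $Z = Z_1 + \cdots + Z_m$, where $Z_j \subset V_j$ is generated by the restriction of $\mu$ to $V_j$. If $\mu$ has a density, then $m = 1$.

Our main results are the following.

\begin{theorem}\label{t1}
Every Borel set $K \subset \RRR^n$ of finite volume satisfies
\begin{equation}\label{main}
R(K;\mu) \ge n\, |Z|^{1/n}\, |K|^{(n-1)/n}.
\end{equation}
Suppose that $|K| = |Z|$. If equality holds, then $K$ coincides up to a null set with $K_1 + \cdots + K_m$, where $K_j$ is a translate of $Z_j$ if $\dim V_j \ge 2$, and is a Borel subset of $V_j$ of the same length as $Z_j$ if $\dim V_j = 1$. Conversely, every such sum gives equality.
\end{theorem}

Thus for $m = 1$ the optimal shape is unique. This answers the question on equality in \cite{KPP} and gives the optimal shape at any temperature of the medium.

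As a consequence, we obtain a statement that does not involve $\mu$.

\begin{theorem}\label{t2}
For every Borel set $K$ with $0 < |K| < \infty$ there exists a zonoid $C$ such that
$$
|C| = |K| \quad \text{and} \quad s_C(\tht) \le s_K(\tht) \ \text{ for all } \tht \in \SSS.
$$
\end{theorem}

Hence, at fixed volume, convexity costs nothing for any criterion that is monotone in the function $s_K$. An example is the greatest resistance over a range of angles of attack. Moreover, Theorem \ref{t2} is the only restriction on the resistance as a function of the direction.

\begin{theorem}\label{t3}
Let $V > 0$, and let $s : \SSS \to (0,\infty)$ be even and measurable. A Borel set $K$ with $|K| = V$ and $s_K = s$ almost everywhere exists if and only if there is a zonoid $C$ with $|C| = V$ and $s_C \le s$ almost everywhere.
\end{theorem}

Theorem \ref{t2} also removes convexity from Petty's projection inequality. The known extension of that inequality to nonconvex domains \cite{Zh} counts shadows with multiplicity and is therefore weaker than the next theorem. (For projections of convex bodies on subspaces of other dimensions, see \cite{MY}.)

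\begin{theorem}\label{t4}
Let $K$ be a Borel set with $0 < |K| < \infty$, and let $K^*$ be a ball of the same volume. Then
$$
\int_{\SSS} s_K(\tht)^{-n}\, d\tht \le \int_{\SSS} s_{K^*}(\tht)^{-n}\, d\tht .
$$
If equality holds, $K$ coincides with an ellipsoid up to a null set.
\end{theorem}

When some of the particles are reflected, nonconvex shapes become useful again.

\begin{theorem}\label{t5}
For all $\mu$, all $\alpha \in (0,1]$, and all $V > 0$ one has
\begin{equation}\label{maxwell}
\inf_{|B| = V} R_\alpha(B;\mu) \ge \alpha\, n\, |Z|^{1/n}\, V^{(n-1)/n}.
\end{equation}
If $\mu$ has finite support, equality holds. The infimum is then approached by polyhedral bodies, connected for $n \ge 3$, in which all but an arbitrarily small fraction of the incident particles have exactly one impact.
\end{theorem}

For $\alpha < 1$ and $\mu$ of infinite support we obtain only the bound (\ref{maxwell}) and do not claim that it is sharp. Newton's problem for elastic convex bodies is not affected by our results.

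The proof of (\ref{main}) goes back to the proof of the isoperimetric inequality by mass transport, due to Gromov \cite{Gr}, in the version with the Brenier map used in \cite{FMP}. Serre \cite{Se} obtained related integral inequalities by transport. What is new here is the choice of the map from $K$ to $Z$. Its divergence is an average of derivatives of functions that are monotone along lines, so each line contributes at most 1, however many times it enters $K$. The bodies in Theorem \ref{t5} use the ``Venetian blind'' device of Besicovitch, on which Falconer's theorem \cite{Fal} is also based. As in \cite{P1}, one arranges many small mirrors so that they overlap heavily in one respect and remain disjoint in another.

\section{Proof of the main results}

We prove (\ref{main}) in a slightly stronger form. Let $A_\tht$ be the set of $z \in \tht^\perp$ such that the line $z + \RRR\tht$ meets $K$ in a set of positive length. This is a Borel set, and $|A_\tht| \le s_K(\tht)$. Both sides of (\ref{main}) are homogeneous of degree $n-1$ under dilations, so we may assume that $|K| = |Z|$.

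Put
$$
h(t) = \frac12 \sqrt{1 + t^2}, \qquad H(p) = \int h(\langle p,\tht\rangle)\, d\mu(\tht).
$$
The function $h'$ is an increasing diffeomorphism of $\RRR$ onto $(-1/2,\, 1/2)$. The function $H$ is smooth, and its Hessian
\begin{equation}\label{hess}
D^2H(p) = \int h''(\langle p,\tht\rangle)\, \tht \otimes \tht\, d\mu(\tht)
\end{equation}
is positive definite. Hence $\nabla H$ is an injective local diffeomorphism. Since $H - h_Z$ is bounded, $\nabla H$ takes values in $Z$, and $H(p) - \langle \zeta, p\rangle$ attains its minimum for each $\zeta \in \Int Z$. Therefore $\nabla H$ is a diffeomorphism of $\RRR^n$ onto $\Int Z$, and the measure $\det D^2H(p)\, dp$ has total mass $|Z|$.

We use the theorem of Brenier and McCann, which requires no assumptions on moments \cite{M1}, together with \cite[Theorem 4.4]{M2}. They provide a convex function $\vphi : \RRR^n \to \RRR \cup \{+\infty\}$ with the following properties.
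\begin{itemize}
\item The interior $U$ of the set $\{\vphi < \infty\}$ contains almost all of $K$, and $\nabla\vphi$ takes Lebesgue measure on $K$ to the measure $\det D^2H(p)\, dp$.
\item The gradient of the Legendre transform $\vphi^*$ is inverse to $\nabla\vphi$ almost everywhere with respect to these measures.
\item Almost everywhere in $K$ one has
\begin{equation}\label{MA}
\det D^2H(\nabla\vphi(x)) \cdot \det D^2\vphi(x) = 1,
\end{equation}
where $D^2\vphi$ is the pointwise second derivative in the sense of Alexandrov.
\end{itemize}
The maps
$$
T = \nabla H \circ \nabla\vphi : K \to Z \quad \text{and} \quad X = \nabla\vphi^* \circ (\nabla H)^{-1} : Z \to K
$$
are defined almost everywhere, preserve measure, and are mutually inverse. The function $\vphi^*$ is convex and finite almost everywhere, hence everywhere. Consequently $X$ is locally bounded in $\Int Z$.

\begin{propo}\label{propo1}
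$\int |A_\tht|\, d\mu(\tht) \ge n|Z|$.
\end{propo}

\begin{proof}
The product of two positive definite symmetric matrices is diagonalizable and has positive eigenvalues. By (\ref{MA}), (\ref{hess}), and the inequality between the arithmetic and geometric means, almost everywhere in $K$ we have
\begin{equation}\label{AMGM}
n \le \operatorname{tr}\big( D^2H(\nabla\vphi)\, D^2\vphi \big) = \int h''(\langle \nabla\vphi, \tht\rangle)\, \langle D^2\vphi\, \tht, \tht\rangle\, d\mu(\tht).
\end{equation}

Fix $\tht$. For $z \in \tht^\perp$ consider the convex function $g_z(t) = \vphi(z + t\tht)$ on the interval $I_z = \{t : z + t\tht \in U\}$, and let $K_z = \{t \in I_z : z + t\tht \in K\}$. At each point where $\vphi$ is twice differentiable, $g_z' = \langle \nabla\vphi, \tht\rangle$ and $g_z'' = \langle D^2\vphi\, \tht, \tht\rangle$. The function $h' \circ g_z'$ is nondecreasing and takes values in an interval of length 1. Hence
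\begin{equation}\label{line}
\int_{K_z} h''(g_z'(t))\, g_z''(t)\, dt \le 1 .
\end{equation}
For $z \notin A_\tht$ this integral vanishes. Integrating in $z$, we get
$$
\int_K h''(\langle \nabla\vphi, \tht\rangle)\, \langle D^2\vphi\, \tht, \tht\rangle\, dx \le |A_\tht|.
$$
It remains to integrate (\ref{AMGM}) over $K$ and to change the order of integration.
\end{proof}

This proves (\ref{main}). The next proposition says that in the case of equality $T$ takes lines to lines.

\begin{propo}\label{propo2}
Suppose that $\int |A_\tht|\, d\mu(\tht) = n|Z|$. Then for $\mu$-almost every $\tht$ the following is true:

(i) for almost all $x \in K$, the sets $K \cap (x + \RRR\tht)$ and $Z \cap (T(x) + \RRR\tht)$ have equal length;

(ii) $\pl_\tht (P_\tht X) = 0$ in $\Int Z$ in the sense of distributions.
\end{propo}

\begin{proof}
Equality in (\ref{AMGM}) means that all the eigenvalues of a diagonalizable matrix equal 1. Thus
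\begin{equation}\label{identity}
D^2H(\nabla\vphi)\, D^2\vphi = I \quad \text{almost everywhere in } K.
\end{equation}
Further, for $\mu$-almost every $\tht$ we have equality in (\ref{line}) for almost all $z \in A_\tht$. Fix such a $\tht$. For these $z$, the integral of the pointwise derivative of $h' \circ g_z'$ over $K_z$ accounts for the greatest possible increment of this monotone function. Therefore $g_z'$ is locally absolutely continuous, $g_z'' = 0$ almost everywhere outside $K_z$, and $g_z'$ tends to $-\infty$ and $+\infty$ at the ends of $I_z$.

We claim that the whole gradient $\nabla\vphi$ is absolutely continuous along almost all these lines. The distributional Hessian of $\vphi$ is a Radon measure $\mathcal M$ on $U$ with values in nonnegative symmetric matrices. Its absolutely continuous part is $D^2\vphi\, dx$, and its singular part is carried by a Borel null set $\mathcal N$. Let $W = U \cap P_\tht^{-1}(A_\tht)$ and $E = (W \setminus K) \cup (W \cap \mathcal N)$.

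Recall that the distributional derivative of a function of locally bounded variation in the direction $\tht$ is the integral in $z$ of the derivatives of its restrictions to the lines $z + \RRR\tht$ \cite[Section 3.11]{AFP}. Applying this to $\langle \nabla\vphi, \tht\rangle$, we see that $\langle \mathcal M\tht, \tht\rangle$ vanishes on $E$. Since $\mathcal M$ is nonnegative, the vector measure $\mathcal M\tht$ also vanishes on $E$. Its restriction to $W$ is therefore ${\bf 1}_K\, D^2\vphi\, \tht\, dx$. Now apply the same fact to $\nabla\vphi$. We find that for almost every $z \in A_\tht$ the function $t \mapsto \nabla\vphi(z + t\tht)$ agrees almost everywhere with a locally absolutely continuous function $p_z(t)$, and $p_z' = {\bf 1}_{K_z}\, D^2\vphi\, \tht$.

Consider the curve $\gamma_z(t) = \nabla H(p_z(t))$ in $\Int Z$. By (\ref{identity}),
$$
\gamma_z'(t) = {\bf 1}_{K_z}(t)\, \tht .
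$$
Since $\langle p_z, \tht\rangle = g_z'$ tends to infinity at both ends of $I_z$, the curve leaves every compact subset of $\Int Z$ at both ends. Hence it runs through a whole chord of $Z$ parallel to $\tht$, and takes Lebesgue measure on $K_z$ to length on this chord. This proves (i).

For almost all $z \in A_\tht$ and almost all $t \in K_z$ we have $X(\gamma_z(t)) = z + t\tht$. Thus $P_\tht X = z$ at almost all points of the chord. Let $Z'$ be the union of the chords parallel to $\tht$ on which $P_\tht X$ is constant almost everywhere. We have shown that $T(x) \in Z'$ for almost all $x \in K$. Since $T$ preserves measure, $|Z'| = |Z|$, and (ii) follows.
\end{proof}

Suppose now that equality holds in (\ref{main}), so that Proposition \ref{propo2} applies. Pair the distributional Jacobian matrix $DX$ with an arbitrary test function on $\Int Z$. By (ii), the resulting matrix $L$ has $\mu$-almost every $\tht$ as an eigenvector, and by continuity every $\tht \in \supp\mu$. The subspace $V_j$ is spanned by such vectors, so $L$ preserves $V_j$ and is diagonalizable on it. If $L$ had two different eigenvalues on $V_j$, its eigenspaces would refine our decomposition, contrary to the maximality of $m$. Thus $L$ is scalar on each $V_j$.

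Write $\zeta = \zeta_1 + \cdots + \zeta_m$ and $X = X_1 + \cdots + X_m$ according to the decomposition. We have proved that $X_j$ depends only on $\zeta_j$ and that $DX_j = \lambda_j I$ for a distribution $\lambda_j$. If $\dim V_j \ge 2$, take linear coordinates in $V_j$. For any index $a$ and any $b \ne a$,
$$
\pl_a \lambda_j = \pl_a \pl_b X_j^b = \pl_b \pl_a X_j^b = 0 .
$$
Hence $\lambda_j$ is constant and $X_j = \lambda_j \zeta_j + c_j$.

Lebesgue measure on $K$ is the image of Lebesgue measure on $Z$ under $X$, and is therefore a product measure. It follows that $K = K_1 + \cdots + K_m$ up to a null set, where $K_j \subset V_j$ are Borel sets and $K_j = \lambda_j Z_j + c_j$ whenever $\dim V_j \ge 2$. Each $V_j$ has positive $\mu$-measure, so we can apply (i) with some $\tht \in V_j$. This gives $|\lambda_j| = 1$ if $\dim V_j \ge 2$, and the equality of the lengths of $K_j$ and $Z_j$ if $\dim V_j = 1$. As $Z_j = -Z_j$, the set $K$ has the required form.

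Conversely, let $K$ be a sum of this form and $\tht \in V_j$. Then $P_\tht K$ is the direct sum of the sets $P_\tht K_i$, and each of them has the same measure in $P_\tht V_i$ as $P_\tht Z_i$. Thus $s_K = s_Z$ on $\supp\mu$, and (\ref{RZ}) gives equality in (\ref{main}). Theorem \ref{t1} is proved.
\vspace{2mm}

We pass to Theorem \ref{t2}. Note that $\inf s_K > 0$: if $K' \subset K$ is bounded and has positive volume, then $s_K \ge |K'|/\operatorname{diam} K'$.

\begin{propo}\label{propo3}
Let $\tht_1, \ldots, \tht_J$ span $\RRR^n$, and let the numbers $s_i = s_K(\tht_i)$ be finite. Then there exists a zonoid $C$ such that $|C| = |K|$ and $s_C(\tht_i) \le s_i$ for all $i$.
\end{propo}

\begin{proof}
For $w = (w_1, \ldots, w_J)$ with $w_i \ge 0$, let $Z_w$ be the sum of the segments $w_i[-\tht_i/2,\, \tht_i/2]$. Choose $w$ that maximizes $|Z_w|$ on the compact simplex $\sum w_i s_i = 1$. The maximum is positive.

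Increasing $w_i$ by $t > 0$ increases the volume by exactly $t\, s_{Z_w}(\tht_i)$. After division by $1 + ts_i$ the new weights return to the simplex. Therefore
$$
|Z_w| + t\, s_{Z_w}(\tht_i) \le (1 + t s_i)^n\, |Z_w|,
$$
and letting $t \to 0$ we get $s_{Z_w}(\tht_i) \le n |Z_w|\, s_i$.

On the other hand, Theorem \ref{t1} for the measure $\sum w_i \del_{\tht_i}$ gives $1 \ge n |Z_w|^{1/n} |K|^{(n-1)/n}$. Hence $n|Z_w| \le (|Z_w|/|K|)^{(n-1)/n}$, and the zonoid $C = (|K|/|Z_w|)^{1/n} Z_w$ has the required properties.
\end{proof}

Suppose first that $s_K$ is finite on the vectors of a basis $\tht_1, \ldots, \tht_n$. Consider the zonoids $C$ with $|C| = |K|$ and $s_C(\tht_i) \le s_K(\tht_i)$ for $i \le n$. By Cauchy's formula their surface areas are uniformly bounded. The inradius of a convex body is at least the ratio of its volume to its surface area, so their inradii are bounded below and their diameters are bounded above. A limit of zonoids is a zonoid \cite[Section 3.5]{Sch}, so this family is compact in the Hausdorff metric. Each condition $s_C(\tht) \le s_K(\tht)$ defines a closed subfamily. By Proposition \ref{propo3} any finitely many of these subfamilies have a common element, and hence so do all of them.

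Otherwise $s_K$ is infinite outside a hyperplane $e^\perp$. Take for $C$ a round cylinder with axis $e$, volume $|K|$, and large radius $\rho$. It is a zonoid, and its shadows in the directions $\tht \perp e$ have area $O(1/\rho)$, which is eventually less than $\inf s_K$. Theorem \ref{t2} is proved.
\vspace{2mm}

The ``only if'' part of Theorem \ref{t3} is contained in Theorem \ref{t2}. For the converse we use Falconer's theorem \cite[Theorem 5.1]{Fal}. It states that if sets $G_\tht = G_{-\tht} \subset \tht^\perp$ form a measurable family of lines, then there is a Borel set $E \subset \RRR^n$ such that $P_\tht E$ differs from $G_\tht$ by a null set for almost every $\tht$. Take
$$
G_\tht = \big( \lambda(\tht)\, P_\tht C \big) \setminus P_\tht C, \qquad \lambda(\tht) = \big( s(\tht)/s_C(\tht) \big)^{1/(n-1)},
$$
and put $K = C \cup E$. Then $s_K = s$ almost everywhere.

For almost every $\tht$, almost all points of $E$ project outside $P_\tht C$. By Fubini's theorem, for almost every $x \in E$ almost all lines through $x$ miss $C$. No point has this property, since $C$ has nonempty interior. Hence $|E| = 0$ and $|K| = V$. Theorem \ref{t3} is proved.

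Petty's projection inequality \cite[Section 10.9]{Sch} is the assertion of Theorem \ref{t4} for convex bodies, with equality exactly for ellipsoids. Applying it to the zonoid $C$ of Theorem \ref{t2}, we obtain the inequality for $K$. In the case of equality, $C$ is an ellipsoid and $s_K = s_C$ almost everywhere. An ellipsoid is generated by a measure $\mu$ that has a density. For this measure $R(K;\mu) = R(C;\mu)$ and $m = 1$, so by Theorem \ref{t1} the set $K$ is a translate of $C$ up to a null set. Theorem \ref{t4} is proved.
\vspace{2mm}

It remains to prove Theorem \ref{t5}. A particle whose line meets the interior of $B$ has at least one impact, and so contributes at least $\alpha$ to (\ref{r}). The other contributions are nonnegative. Thus (\ref{maxwell}) follows from Proposition \ref{propo1} by scaling.

To prove the reverse inequality, we place a screen far in front of the body for each flow. The screen must intercept this flow and turn it slightly aside, while being almost invisible to the other flows.

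\begin{propo}\label{propo4}
Let $Q \subset \tht^\perp$ be an $(n-1)$-dimensional convex polytope, let $\eta_1, \ldots, \eta_l$ be unit vectors not parallel to $\tht$, and let $\ve > 0$. For every sufficiently small $\beta > 0$ there exists a finite union $\Gamma$ of $(n-1)$-dimensional convex polytopes (slats) such that

(i) $P_\tht \Gamma = Q$;

(ii) $s_\Gamma(\eta_i) < \ve$ for all $i$;

(iii) for all $z \in Q$ outside a set of area less than $\ve$, the billiard trajectory with initial velocity $\tht$ coming along $z + \RRR\tht$ meets $\Gamma$ exactly once, at an interior point of a slat. Its final velocity $\tht'$ does not depend on $z$ and makes the angle $2\beta$ with $\tht$.
\end{propo}

\begin{proof}
We consider functions $\tau$ on $Q$ that are affine on each cell of a finite partition into convex polytopes and may jump between the cells. Denote by $\Gamma(\tau)$ the union of the closures of the corresponding pieces of the graph $\{z + \tau(z)\tht\}$. By refining the partition, any such function can be approximated uniformly by one that has a prescribed gradient $a \in \tht^\perp$ on every cell.

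Start with $\tau_0 = 0$ and $\del_0 = 1$. At the $i$th step choose $a$ so that $\langle a, P_\tht\eta_i\rangle = \langle \eta_i, \tht\rangle$; this is possible because $P_\tht \eta_i \ne 0$. Take $\tau_i$ with gradient $a$ such that $|\tau_i - \tau_{i-1}| < \del_{i-1}/2$. All pieces of $\Gamma(\tau_i)$ are parallel to $\eta_i$, so the shadow of this compact set in the direction $\eta_i$ has zero area. Choose $\del_i < \del_{i-1}/2$ so small that the shadow of its closed $\del_i$-neighborhood in this direction has area less than $\ve$. These neighborhoods are nested.

One more approximation, with $a = 0$, gives a piecewise constant function $\tau_*$ and a number $\del > 0$ such that the closed $\del$-neighborhood of $\Gamma(\tau_*)$ satisfies (ii). Neither of them depends on $\beta$.

Fix a unit vector $e \perp \tht$, put $w = \del\tan\beta$, and define
$$
y(z) = \del\, \big\{ \langle z, e\rangle / w \big\}, \qquad \Gamma = \Gamma(\tau_* + y),
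$$
where the braces denote the fractional part. Conditions (i) and (ii) hold. All slats are parallel and make the angle $\beta$ with $\tht$. For almost every $z \in Q$ the line $z + \RRR\tht$ meets just one slat, at an interior point, and the reflected velocity is $\tht' = \cos 2\beta\, \tht + \sin 2\beta\, e$.

The set $\Gamma$ lies in a slab orthogonal to $\tht$ whose width $D$ does not depend on $\beta$. Inside this slab the reflected particle moves sideways by at most $D\tan 2\beta$. Therefore, if $z$ is farther than $D \tan 2\beta$ from the boundary of its cell for $\tau_*$, the particle can meet only slats over the same cell. These slats lie in a layer of thickness $\del$, and their planes follow each other with the step $we$. To reach the next plane, the particle must advance in the direction $\tht$ by
$$
\frac{w}{\tan 2\beta - \tan\beta} = \del\cos 2\beta .
$$
It leaves the layer before this happens, unless $y(z) \le \del(1 - \cos 2\beta)$. The areas of both exceptional sets tend to zero as $\beta \to 0$, which gives (iii).
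\end{proof}

Let $\mu = \sum_{j=1}^J w_j \del_{\tht_j}$ with distinct $\tht_j$, and let $C$ be the dilate of $Z$ with volume $V$. It is a polytope. For each $j$ apply Proposition \ref{propo4} to $\tht_j$ and $Q_j = P_{\tht_j} C$, taking for the vectors $\eta$ all those $\tht_i$ that are not parallel to $\tht_j$. We obtain screens $\Gamma_j$ and final velocities $\tht_j'$. If $\beta$ is small enough, $\tht_j'$ is parallel to none of the vectors $\tht_j - \tht_i$, $i \ne j$. Put
$$
E = C \cup \bigcup_{j=1}^J (\Gamma_j - L\tht_j).
$$
By (i) and (ii), for every $L$ we have
\begin{equation}\label{sE}
s_E(\tht_j) \le |Q_j| + J\ve .
\end{equation}
(If $\tht_i = -\tht_j$, the shadow of the $i$th screen is exactly $Q_j$.)

Contract the picture $L$ times and let $L \to \infty$. The parts of $E$ shrink to the points $0$ and $-\tht_i$. The trajectories of the $j$th flow described in (iii) converge uniformly to the union of two half-lines issuing from $-\tht_j$, with the directions $-\tht_j$ and $\tht_j'$. These half-lines contain neither $0$ nor any point $-\tht_i$ with $i \ne j$. Hence for large $L$ each of these trajectories meets $E$ exactly once. Fix such an $L$.

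We now turn $E$ into a body. If $n \ge 3$, first join all its pieces by finitely many segments. The segments have shadows of zero area. They meet only a null set of our trajectories, because these consist of finitely many parallel beams. Choose compact sets $G_j \subset Q_j$ with $|Q_j \setminus G_j| < 2\ve$ that consist of points satisfying (iii) whose trajectories miss the segments.

Replace each slat of the $j$th screen with its sum with the segment $[0,\rho]\,\tht_j$, so that it is thickened on the side away from the flow. Replace the connecting segments with polyhedral rods of thickness $\rho$. The result is a polyhedral body $B_\rho$, connected if $n \ge 3$. By compactness, the trajectories corresponding to $G_j$ are unchanged for small $\rho$. Moreover, $|B_\rho| \to V$ and $s_{B_\rho}(\tht_j) \to s_E(\tht_j)$ as $\rho \to 0$.

Each particle corresponding to $G_j$ has one impact and contributes $1 - (1-\alpha)\cos 2\beta$ to (\ref{r}). By (\ref{sE}), for small $\rho$ the other incident particles occupy an area less than $(J+3)\ve$, and each contributes at most 2. Thus
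$$
r_\alpha(B_\rho;\tht_j) \le \big( 1 - (1-\alpha)\cos 2\beta \big)\, s_C(\tht_j) + 2(J+3)\ve .
$$
Here $\ve$, $\beta$, and $\rho$ can be taken arbitrarily small, in this order. A dilation with ratio close to 1 makes the volume equal to $V$. Summing with the weights $w_j$ and using (\ref{RZ}), we obtain
$$
\inf_{|B| = V} R_\alpha(B;\mu) \le \alpha R(C;\mu) = \alpha\, n\, |Z|^{1/n}\, V^{(n-1)/n}.
$$
Theorem \ref{t5} is proved.

\end{document}
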